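\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}{Example}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\T}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Spetses and $\gl(n+1|n)$]{Imprimitive spetses and the Fourier
transform for $\gl(n+1|n)$}
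\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the unipotent characters of the spets $G(e,1,n)$, their degrees,
their eigenvalues of Frobenius and their Fourier matrices from a single
integral. The ordinary Fourier transform on the Cartan subalgebra of
$\gl(n+1|n)$ defines a pairing on supercharacters. We prove that the quotient
by its radical is the algebra of functions on the unipotent characters. Up to
a scalar on each family, the Gram matrix is Malle's Fourier matrix multiplied
on both sides by the unipotent degrees. The fusion algebras of all families
arise together as a quotient of the supercharacter ring.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{Lu} attaches to a Weyl group a set of unipotent characters,
together with their degrees, eigenvalues of Frobenius and Fourier matrices.
Malle \cite{Ma} found data of the same kind for the complex reflection groups
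$G(e,1,n)$ and $G(e,e,n)$, and Brou\'e, Malle and Michel \cite{BMM} treated
the primitive spetsial groups. The unknown objects behind these data are
called spetses \cite{Ma2}. Malle's data are defined by explicit formulas, and
a basic problem is to find an object from which the formulas can be derived.

Previous work takes the Fourier matrix of one family at a time. Cuntz
\cite{Cu} expressed it through exterior powers, proved that its Verlinde
numbers are integers, and observed that exterior powers also occur among the
Kac--Peterson matrices. Bonnaf\'e and Rouquier \cite{BR} for $n=1$, and
Lacabanne \cite{La} for all $n$, realised the Fourier matrix of a family of
$G(e,1,n)$ by a braided category. Lacabanne, Tubbenhauer and Vaz \cite{LTV}
did this for one family of $G(e,e,n)$. In these constructions the family has
to be given in advance, and the degree polynomials do not appear.

Here we obtain all the data for $G(e,1,n)$ at once, from the Lie superalgebra
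$\gl(n+1|n)$. Its Weyl denominator has poles along the odd root hyperplanes.
We move these poles off the real Cartan subalgebra and call the resulting
function $\psi_q$. The parameter $q=\exp(2\pi\ii c)$ measures the displacement,
and it will be the $q$ of the spets. For supercharacters $f,g$ of degree zero,
we pair $f\psi_q$ with the Euclidean Fourier transform of $g\psi_{q'}$. Our main
result, Theorem \ref{main}, says that this pairing equals
\[
\sum_{\rho,\rho'} \exp\big(2\pi\ii e cc'\nu(\rho)\big)\,
f(\xi_\rho(q))\,\frac{\Deg_\rho(q)}{P(q)}\;\T_{\rho,\rho'}\;
\frac{\Deg_{\rho'}(q')}{P(q')}\,g(\xi_{\rho'}(q')).
\]
The sum runs over all pairs of unipotent characters, $\T$ is the Fourier
matrix, $P(q)=\prod_{h=1}^n(q^{eh}-1)$, the $\xi_\rho$ are explicit points, and
the integer $\nu$ is constant on families. Inserting a Gaussian into the
integral inserts the eigenvalues of Frobenius into the sum. The integral is
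defined without symbols, reflection groups or Hecke algebras, so it gives an
intrinsic definition of the unipotent characters. For $e=2$ it exhibits
Lusztig's Fourier transform in types $B_n$ and $C_n$ as a Euclidean one.

The idea comes from the Chern--Simons matrix models of \cite{ABJM,ABJ,KWY},
whose measure is built from the same Weyl denominator; see \cite{EK} for the
insertion of supercharacters. Kim and Kim \cite{KK} count the massive vacua of
these theories by fermions with $e$ colours, and Gaiotto and Okazaki \cite{GO}
propose to write sphere partition functions as sums over vacua of products of
two characters. To our knowledge no link with unipotent characters has been
made. Our method goes back to Mordell \cite{Mo}, and related finite sum
formulas appear in \cite{GK,CKW}. No statement from physics is used in the
proofs.

The result has limits. We construct neither a group nor a category, and we say
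nothing about the primitive spetses. For $G(e,e,n)$ the integral works too, but
it does not separate the characters that belong to one degenerate symbol.

We first define the pairing and then recall Malle's data in a form adapted to
it. Section \ref{mordell} contains a residue formula and the evaluation of the
integral. In Section \ref{spets} we deduce the main theorem and recover the
fusion algebras of \cite{Cu}. The last section turns a special case into an
absolutely convergent integral formula for unipotent and fake degrees.

\section{Supercharacters and the pairing}

Fix $e\ge1$, $n\ge0$ and $\delta\in\{0,1\}$ with $m:=n+\delta\ge1$. Put
$\zeta:=\exp(2\pi\ii/e)$. The case $\delta=1$ will belong to $G(e,1,n)$ and the
case $\delta=0$ to $G(e,e,n)$. The letter $e$ always denotes this integer.

\begin{defi}
A Laurent polynomial $f(X_1,\dots,X_m\,|\,Y_1,\dots,Y_n)$ is
\emph{supersymmetric} if it is symmetric in the $X_i$ and in the $Y_j$, and if
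its restriction to $X_m=Y_n$ does not depend on the common value. We write $\A$
for the $\Cz$-algebra of these polynomials, $\A^0$ for its part of degree $0$,
and $\A^0_\Zz$ for the subring of $\A^0$ with integer coefficients.
\end{defi}

The elements of $\A$ with integer coefficients are the virtual supercharacters
of $GL(m|n)$, see \cite{SV}. Examples are $\Ber:=\prod X_i/\prod Y_j$ and the
coefficients of the power series
\begin{equation}\label{gen}
\prod_i(1-uX_i)\Big/\prod_j(1-uY_j)
\end{equation}
in $u$. We evaluate $f\in\A$ on lists of lengths $r+\delta$ and $r\le n$ by
adding $n-r$ pairs of equal entries.

Let $\phi(Z):=1/(Z-1)$. For such lists $X,Y$, let $C(X|Y)$ be the determinant of
the matrix $(\phi(X_i/Y_j))_{i,j}$, followed by a column of ones if $\delta=1$.
Cauchy's formula gives
\begin{equation}\label{cauchy}
C(X|Y)=\frac{\prod_jY_j\,\prod_{i<i'}(X_{i'}-X_i)\prod_{j<j'}(Y_j-Y_{j'})}
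{\prod_{i,j}(X_i-Y_j)}.
\end{equation}
For $r=n$ this is the Weyl denominator of $\gl(m|n)$, up to a monomial.

The real Cartan subalgebra consists of the vectors
$z=(x,w)\in\Rz^m\times\Rz^n$ and carries the form
$(z,z'):=\sum x_ix_i'-\sum w_jw_j'$. We write $X_i=\exp(2\pi x_i)$,
$W_j=\exp(2\pi w_j)$, and likewise for other coordinates. Choose
$c,c'\in\Cz\setminus\mathbb{Q}$ with real parts in the open interval $(0,1)$, and put
\[ q:=\exp(2\pi\ii c),\qquad q':=\exp(2\pi\ii c'),\qquad
\psi_q(z):=C(X\,|\,q^{-1}W). \]
Since $q$ is not a positive real number, $\psi_q$ and all its derivatives are
bounded. For $\alpha\in\Zz$ we therefore have a tempered distribution
\[ I_\alpha(\sigma,\sigma'):=\frac{e^m}{m!\,n!}\iint\psi_q(z)\psi_{q'}(z')\,
\exp\Big(2\pi\ii\big(e(z,z')+\tfrac{e\alpha}{2}(z',z')
+\sigma\cdot z+\sigma'\cdot z'\big)\Big)\,dz\,dz' . \]
We show in Theorem \ref{eval} that $I_\alpha$ is analytic near the origin and
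extends to a meromorphic function which is holomorphic at all points of
$\ii\Zz^{2(m+n)}$. Inserting a monomial $Z^s=\exp(2\pi s\cdot z)$ into the
integral amounts to setting $\sigma=-\ii s$. This explains the following definition.

\begin{defi}
For $f,g\in\A$ write $f(X|q^{-1}W)=\sum_sf_sZ^s$ and
$g(X'|q'^{-1}W')=\sum_{s'}g_{s'}Z'^{s'}$. Then
\[ \langle f,g\rangle_\alpha:=\sum_{s,s'}f_s\,g_{s'}\,I_\alpha(-\ii s,-\ii s'). \]
\end{defi}

\begin{exm}
For $m=1$, $n=0$ we find $I_0=\exp(-2\pi\ii\sigma\sigma'/e)$, so
$\langle X^s,X^{s'}\rangle_0=\zeta^{ss'}$. The pairing has rank $e$ and gives the
Fourier matrix of $\Zz/e\Zz$. Its exterior powers are the building blocks used
in \cite{Cu}.
\end{exm}

\section{Unipotent data for the groups $G(e,1,n)$}

\subsection{Symbols}

Let $\Omega$ be the set of $(\ell,j)\in\Zz\times\Zz/e\Zz$ with $\ell<0$. A
\emph{symbol} is a subset $\Lambda$ of $\Zz\times\Zz/e\Zz$ which differs from
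$\Omega$ in finitely many elements. We call the elements of
$\Lambda\setminus\Omega$ its \emph{particles} and those of
$\Omega\setminus\Lambda$ its \emph{holes}. Write $\sum^\Lambda$ for the sum over
the particles minus the sum over the holes. The \emph{content} of $\Lambda$ is
$\sum^\Lambda1$ and its \emph{rank} is $\sum^\Lambda\ell$. We also need
\[ \ch(\Lambda):={\sum}^\Lambda j\in\Zz/e\Zz,\qquad
\nu(\Lambda):={\sum}^\Lambda\frac{\ell(\ell+1)}{2}. \]
Let $\Xi$ be the set of symbols of content $\delta$ and rank $n$. Their
particles and holes satisfy $|\ell|\le n$. Fix $M\ge n$ and let $\Lambda^M$ be the
set of elements of $\Lambda$ with $\ell\ge-M$. The numbers $\ell+M$, placed in row
$j$, form an $e$-symbol with $eM+\delta$ entries in the sense of \cite{Ma}. Two
symbols lie in the same \emph{family} if they give the same multiset of entries.
The function $\nu$ is constant on families.

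For $a=(\ell,j)$, $a'=(\ell',j')$ and $k\ge0$ put
\[ \xi_a:=\zeta^jq^\ell,\qquad
S_{a,a'}:=\delta_{\ell,\ell'}\frac{\zeta^{-jj'}}{\sqrt e},\qquad
\theta_k(q):=\prod_{h=1}^k(q^{eh}-1). \]
We write $S[A,A']$ for the minor of $S$ given by two lists $A,A'$, and we take it
to be $0$ if their lengths differ. With $\vartheta(j):=\exp(-\pi\ii(j^2+ej)/e)$ let
\[ \Fr(\Lambda):=\prod_{\text{particles}}\vartheta(j)\Big/
\prod_{\text{holes}}\vartheta(j). \]

Now let $\delta=1$. The \emph{unipotent characters} of $G(e,1,n)$ are the elements of
\[ \Uch:=\{\Lambda\in\Xi\mid\ch(\Lambda)=0\}, \]
and $\Fr(\Lambda)$ is the eigenvalue of Frobenius. Put $P(q):=\theta_n(q)$ and
$\Lambda_0:=\Omega\cup\{(0,0)\}$. The unipotent degrees are
\[ \Deg_\Lambda(q):=P(q)\,\frac{v(\Lambda)}{v(\Lambda_0)},\qquad
v(\Lambda):=\frac{\det(\xi_a^{\,b})_{a\in\Lambda^M,\ 0\le b<|\Lambda^M|}}
{\prod_{(\ell,j)\in\Lambda^M}\theta_{\ell+M}(q)}, \]
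and the Fourier matrix is
\[ \T_{\Lambda,\Lambda'}:=\sqrt e\,\frac{S[\Lambda^M,\Lambda'^M]}{S[\Omega^M,\Omega^M]}. \]
These are the formulas of \cite{Ma}; for $\T$ see also \cite[Section 3]{Cu}. We
have only expressed the normalising factors, which depend on $e$ and $M$ alone,
through $\Lambda_0$ and $\Omega$. Reordering $\Lambda^M$ multiplies
$\Deg_\Lambda$ and the corresponding row and column of $\T$ by the same sign.
Malle's signs correspond to one choice of orders, and our results do not depend
on this choice.

\subsection{Particles and holes}

Let $\delta$ be arbitrary again. For $\Lambda\in\Xi$ list the particles as
$p_1,\dots,p_{r+\delta}$ and the holes as $h_1,\dots,h_r$. Define
\begin{gather*}
\xi_\Lambda(q):=(\xi_{p_1},\dots,\xi_{p_{r+\delta}}\,|\,\xi_{h_1},\dots,\xi_{h_r}),\\
d_\Lambda(q):=\frac{e^{-r}\,C(\xi_\Lambda(q))}
{\prod_{\text{particles}}\theta_\ell(q)\prod_{\text{holes}}\theta_{-\ell-1}(q^{-1})},
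\qquad S_{\Lambda,\Lambda'}:=S[p,p']\,\overline{S[h,h']}.
\end{gather*}
By \eqref{cauchy}, $d_\Lambda(q)\ne0$ whenever $q$ is not a root of unity.

\begin{lem}\label{frob}
Let $\delta=1$. Order $\Lambda^M$ by starting from a fixed list of $\Omega^M$,
putting $p_i$ in the place of $h_i$, and appending $p_{r+1}$. Then
\[ \Deg_\Lambda(q)=P(q)\,d_\Lambda(q),\qquad
\T_{\Lambda,\Lambda'}=\sqrt e\,S_{\Lambda,\Lambda'}. \]
\end{lem}

\begin{proof}
Let $\Pi(u):=\prod_{a\in\Omega^M}(u-\xi_a)=\prod_{s=1}^M(u^e-q^{-es})$. Replace
the monomials $u^b$ by $\Pi$ and the Lagrange polynomials
$\Pi(u)/((u-\xi_a)\Pi'(\xi_a))$, $a\in\Omega^M$. This shows that the quotient of the
Vandermonde determinants of $\Lambda^M$ and $\Omega^M$ is
\[ C(\xi_\Lambda(q))\,\prod_p\Pi(\xi_p)\Big/\prod_h\xi_h\Pi'(\xi_h). \]
Put $\beta:=q^{-eM(M+1)/2}$. For a particle $(k,j)$ and a hole $(-k-1,j)$ we have
\[ \Pi(\xi_p)=\beta\,\frac{\theta_{k+M}(q)}{\theta_k(q)},\qquad
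\xi_h\Pi'(\xi_h)=e\beta\,\theta_{M-k-1}(q)\,\theta_k(q^{-1}). \]
Hence $v(\Lambda)=\beta\,v(\Omega)\,d_\Lambda(q)$. Since $d_{\Lambda_0}=1$, the first
formula follows.

For the second, work in the exterior algebra on the basis vectors with
$-M\le\ell\le M$. The monomial of $\Lambda^M$ arises from that of $\Omega^M$ by
contracting with the holes and multiplying by the particles, and these operators
anticommute. The matrix $S$ acts on the multiplications by $S$, on the contractions
by $(S^{t})^{-1}=\overline S$, and on the monomial of $\Omega^M$ by the scalar
$S[\Omega^M,\Omega^M]$. Comparing coefficients gives the claim.
\end{proof}

\begin{exm}
Let $e=n=2$, and let $\Lambda$ have the particles $(1,1),(0,1)$ and the hole
$(-1,0)$. Then $\Deg_\Lambda=\frac12q(q-1)^2$ and $\Fr(\Lambda)=-1$. This is the
cuspidal unipotent character of $Sp_4(q)$.
\end{exm}

\section{Mordell integrals}\label{mordell}

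\subsection{A residue formula}

Let $\Gamma$ be a symmetric integer $D\times D$ matrix and
$N\subseteq\{1,\dots,D\}$. For $a\in N$ let $0<\RE c_a<1$ and
$q_a:=\exp(2\pi\ii c_a)$. We consider the tempered distribution
\[ I(\sigma):=\int_{\Rz^D}E(z,\sigma)\prod_{a\in N}\phi(q_aZ_a)\,dz,\qquad
E(z,\sigma):=\exp(\pi\ii\,z^t\Gamma z+2\pi\ii\,\sigma\cdot z). \]
Replacing $z_a$ by $z_a-\ii$ multiplies $E$ by
\[ M_a:=(-1)^{\Gamma_{aa}}\exp\big(2\pi(\Gamma z+\sigma)_a\big). \]
For $T\subseteq N$, let $\Gamma_T$ be $\Gamma$ with the rows and columns in $T$
deleted. Let $\PP_T(\sigma)$ be the set of $z\in\Cz^D$ with
\[ z_a=-\ii c_a\quad(a\in T),\qquad M_a=1\quad(a\notin T), \]
where the coordinates $z_a$, $a\notin T$, are taken modulo $\ii\Zz$. If
$\det\Gamma_T\ne0$, this set has $|\det\Gamma_T|$ elements, which depend affinely on
$\sigma$.

Call $\sigma\in\Cz^D$ \emph{regular} if $\PP_T(\sigma)$ is empty whenever
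$\det\Gamma_T=0$, and if $M_a\ne1$ on $\PP_T(\sigma)$ for all $a\in T\subseteq N$.
This condition only depends on $\sigma$ modulo $\ii\Zz^D$. It implies
$q_aZ_a\ne1$ on $\PP_T(\sigma)$ for $a\in N\setminus T$, since otherwise we would get
a point of $\PP_{T\cup\{a\}}(\sigma)$ with $M_a=1$. Thus the meromorphic function
\[ R(\sigma):=\sum_{\det\Gamma_T\ne0}\frac{\ii^D}{\det\Gamma_T}
\sum_{z\in\PP_T(\sigma)}E(z,\sigma)\prod_{a\in T}\frac1{M_a-1}
\prod_{a\in N\setminus T}\phi(q_aZ_a) \]
is holomorphic at regular points.

\begin{lem}\label{residue}
We have $I=R$ in a neighbourhood of every regular point $\sigma_0\in\Rz^D$.
\end{lem}

\begin{proof}
We work with Laurent polynomials in the $Z_a$ and the $\mu_a:=\exp(2\pi\sigma_a)$.
The $M_a$ are such polynomials. Put $A_a:=(q_aZ_a-1)(M_a-1)$ for $a\in N$, put
$A_a:=M_a-1$ for $a\notin N$, and let
\[ B_T:=\prod_{a\in T}(M_a-1)\prod_{a\in N\setminus T}(q_aZ_a-1). \]
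The values of $\mu$ at irregular points form a finite union of projections of
cosets of closed subgroups of a torus. This set is Zariski closed, so there is a
Laurent polynomial $\Delta(\mu)$ which vanishes on it but not at $\sigma_0$.

The common zeros of the $A_a$ are the points of the sets $\PP_T(\sigma)$. At a
regular $\sigma$ such a point has $\det\Gamma_T\neq0$ and $B_T\ne0$. By the
Nullstellensatz, after replacing $\Delta$ by a power, we can write
\begin{equation}\label{null}
\Delta=\sum_{\det\Gamma_T\ne0}p_TB_T+\sum_ar_aA_a
\end{equation}
with Laurent polynomials $p_T,r_a$. On $\PP_T(\sigma)$ all $B_{T'}$ with $T'\ne T$
vanish, so $\Delta=p_TB_T$ there. Therefore
\begin{equation}\label{DR}
\Delta R=\sum_{\det\Gamma_T\ne0}\frac{\ii^D}{\det\Gamma_T}\sum_{z\in\PP_T(\sigma)}p_TE .
\end{equation}
This is an entire function of at most exponential growth on $\Rz^D$.

Let $\gamma(\sigma):=\exp(-\pi|\sigma|^2+2\pi\ii\,\eta\cdot\sigma)$ with
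$\eta\in\Rz^D$. For a Laurent polynomial $p$ put
\[ L(p):=\int\Big(\int pE\gamma\,d\sigma\Big)\prod_{a\in N}\phi(q_aZ_a)\,dz. \]
The inner integral is entire in $z$ and has Gaussian decay in every tube with
bounded imaginary part. Multiplying $p$ by $M_a$ has the same effect as moving the
contour of $z_a$ down by $\ii$. The factor $\phi(q_aZ_a)$ has exactly one pole between
the two contours, at $z_a=-\ii c_a$, with residue $1/2\pi$. Cauchy's theorem gives
$L(pA_a)=0$ and
\[ L(pB_T)=\ii^{|T|}\int\Big(\int pE\gamma\,d\sigma\Big)
\Big|_{z_a=-\ii c_a\ (a\in T)}\prod_{a\notin T}dz_a . \]

Suppose that $\det\Gamma_T\ne0$ and that $p$ is a monomial. Let $\tau$ be the
signature of $\Gamma_T$, and let $z_0$ be the critical point of $pE$ in the remaining
variables. The Fresnel integral of $pE$ over these variables is
\[ |\det\Gamma_T|^{-1/2}\exp(\pi\ii\tau/4)\,(pE)(z_0). \]
We may use this under the integral against $\gamma$. Indeed, this is Parseval's
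formula when the linear part of the exponent is real, and both sides are entire in
that linear part.

The points of $\PP_T(\sigma)$ are $z_0+\ii\Gamma_T^{-1}\lambda$, where $\lambda$ runs
through $\Zz^{D-|T|}+\frac12\operatorname{diag}(\Gamma_T)$ modulo
$\Gamma_T\Zz^{D-|T|}$. The formula of van der Blij \cite{vdB} states that
\[ \sum_\lambda\exp(-\pi\ii\,\lambda^t\Gamma_T^{-1}\lambda)
=|\det\Gamma_T|^{1/2}\exp(-\pi\ii\tau/4). \]
As $\ii^\tau/|\det\Gamma_T|=\ii^{D-|T|}/\det\Gamma_T$, we obtain, for every $p$,
\[ L(pB_T)=\int\frac{\ii^D}{\det\Gamma_T}\Big(\sum_{z\in\PP_T(\sigma)}pE\Big)
\gamma\,d\sigma. \]
Now \eqref{null} and \eqref{DR} give $L(\Delta)=\int\Delta R\,\gamma\,d\sigma$. On
the other hand, $L(\Delta)$ is the value of $I$ on the test function $\Delta\gamma$.
Since $\eta$ is arbitrary, the tempered distribution
$\exp(-\pi|\sigma|^2)(\Delta I-\Delta R)$ has Fourier transform $0$. Hence $I=R$
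wherever $\Delta\ne0$.
\end{proof}

\subsection{Evaluation of the pairing}

\begin{thm}\label{eval}
The distribution $I_\alpha$ is analytic near the origin. It extends to a
meromorphic function which is holomorphic at the points of $\ii\Zz^{2(m+n)}$. For
$f,g\in\A$ we have
\begin{multline*}
\langle f,g\rangle_\alpha=e^{-\delta/2}\sum_{\Lambda,\Lambda'\in\Xi}
\exp\big(2\pi\ii ecc'\nu(\Lambda)\big)\,f\big((-1)^\alpha\xi_\Lambda(q)\big)\,d_\Lambda(q)\\
\times S_{\Lambda,\Lambda'}\Fr(\Lambda')^\alpha\,d_{\Lambda'}(q')\,g\big(\xi_{\Lambda'}(q')\big).
\end{multline*}
\end{thm}

\begin{proof}
Expand
$\psi_q=\sum_{\kappa\in S_m}\varepsilon_\kappa\prod_{j=1}^n\phi(qX_{\kappa(j)}/W_j)$,
and expand $\psi_{q'}$ in the same way with permutations $\kappa'$. For a pair
$(\kappa,\kappa')$ use the coordinates $x_{\kappa(j)}-w_j$ and $w_j$, together with
$x_{\kappa(m)}$ if $\delta=1$, and their primed analogues. This change of coordinates
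is unimodular. The term of $(\kappa,\kappa')$ then has the form considered in Lemma
\ref{residue}, with $D=2(m+n)$ and the quadratic form $2e(z,z')+e\alpha(z',z')$.

We show that $\sigma=0$ is regular and compute the sum $R(0)$. The value of $R$ at a
point of $\ii\Zz^D$ is the same sum with a monomial inserted. So the pairing is
obtained by inserting $f$ and $g$ into $R(0)$.

\smallskip
\emph{Step 1: the equations.} Draw $m$ vertices of type $x$ and $n$ vertices of type
$w$. Each vertex $v$ carries two coordinates $z_v,z_v'$. The permutation $\kappa$
joins $x_{\kappa(j)}$ to $w_j$ by an \emph{edge}, and $\kappa'$ defines $n$
\emph{primed edges} in the same way. A subset $T$ is a set of edges and primed edges,
which we call \emph{tied}. We have $w=x+\ii c$ along a tied edge and $w'=x'+\ii c'$
along a tied primed edge.

Put $\tilde Z_v:=(-1)^\alpha Z_vZ_v'^\alpha$. Translating $z_v$ by $-\ii$ multiplies
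$E(z,0)$ by $Z_v'^{\pm e}$, and translating $z_v'$ by $-\ii$ multiplies it by
$\tilde Z_v^{\pm e}$. The sign is $+$ for type $x$ and $-$ for type $w$. The remaining
equations of $\PP_T(0)$ are therefore:
\begin{itemize}
\item[(a)] $X'^e=W'^e$ along each tied edge, and $Z_v'^e=1$ if $v$ lies on no tied edge;
\item[(b)] $\tilde X^e=\tilde W^e$ along each tied primed edge, and $\tilde Z_v^e=1$ if
$v$ lies on no tied primed edge.
\end{itemize}
The multiplier $M_a$ of a tied edge is the common value in (a). That of a tied primed
edge is the common value in (b). All this depends only on the graph formed by $T$. Its
components are paths and cycles in which the two kinds of edges alternate.

Suppose that every vertex of a component lies on a tied primed edge, and that there are
$s$ such edges. The product of the equations (a) over the component gives
$q'^{es}=1$, which is impossible. Suppose next that every vertex of a component lies on
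a tied edge, and that there are $s$ of them. The product of the equations (b), combined
with (a), gives $q^{es}=1$, which is impossible too. So $\PP_T(0)$ is empty unless every
component is a path with an odd number $2k+1$ of vertices. We call such a path a
\emph{particle} if its ends have type $x$ and a \emph{hole} if they have type $w$.

\smallskip
\emph{Step 2: one path.} Label a particle $x_0,w_1,x_1,\dots,w_k,x_k$ in such a way that
$w_l=x_{l-1}+\ii c$ and $w_l'=x_l'+\ii c'$. It contributes the factor
$\exp(2\pi\ii e\Phi)$ to $E$, where
\[ \Phi=x_0x_0'+\frac\alpha2x_0'^2+\sum_{l=1}^k\Big((x_l-x_{l-1}-\ii c-\ii\alpha c')x_l'
-\ii c'(x_{l-1}+\ii c)+\frac\alpha2c'^2\Big). \]
Its block of $\Gamma_T$ has the form
$e\left(\begin{smallmatrix}0&U\\U^t&*\end{smallmatrix}\right)$ with $U$ unitriangular of
size $k+1$, so its determinant is $(-1)^{k+1}e^{2k+2}$. The solutions of (a) and (b) are
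\[ x_l=\ii lc-\ii\alpha(k-l)c'+\frac{\ii\alpha}{2}+\frac{\ii j_l}{e},\qquad
x_l'=\ii(k-l)c'+\frac{\ii j_l'}{e}\qquad(j_l,j_l'\in\Zz/e\Zz). \]
The multipliers of the tied edges are $q'^e,\dots,q'^{ek}$, and those of the tied primed
edges are $q^e,\dots,q^{ek}$.

Omitting the terms $\ii\alpha/2$, $\ii j_l/e$ and $\ii j_l'/e$ gives the critical point of
$\Phi$. The critical value is $cc'k(k+1)/2$. Adding the quadratic part of $\Phi$ at the
omitted terms, we get
\[ \exp(2\pi\ii e\Phi)=\exp\big(\pi\ii ecc'k(k+1)\big)\,\vartheta(j_0')^\alpha\,
\zeta^{-j_0j_0'}\prod_{l=1}^k\zeta^{-(j_l-j_{l-1})j_l'} . \]
Untied edges can meet the path only at $x_k$, and untied primed edges only at $x_0$.
Since $f$ and $g$ are supersymmetric, the variables along tied edges cancel in $f$ and
those along tied primed edges cancel in $g$. Hence all other factors depend on the path
only through
\[ X_k=(-1)^\alpha\zeta^{j_k}q^k\qquad\text{and}\qquad X_0'=\zeta^{j_0'}q'^k. \]
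Summing over $j_1',\dots,j_k'$ gives a factor $e^k$ and forces $j_0=\dots=j_k$. We write
$j$ for this value and $j':=j_0'$.

For a hole, interchange $x$ and $w$, replace $(c,c')$ by $(-c,-c')$, and change the sign of
$\Phi$. The determinant is the same, and the multipliers are inverted. The other factors
depend on the hole only through
\[ q^{-1}W_k=(-1)^\alpha\zeta^jq^{-k-1}\qquad\text{and}\qquad
q'^{-1}W_0'=\zeta^{j'}q'^{-k-1}. \]

In both cases the multipliers differ from $1$ and the determinant is nonzero. Together
with Step 1, this shows that $\sigma=0$ is regular, which proves the first two assertions.

Put $(\epsilon,\ell):=(1,k)$ for a particle and $(\epsilon,\ell):=(-1,-k-1)$ for a hole.
Each path receives the factor $\ii^{4k+2}$ from $\ii^D$. We also give it the factor
$e^{(2k+1)/2}$ from the normalisation $e^m$, which leaves $e^{\delta/2}$. The weight of the
path is then
\begin{equation}\label{weight}
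\frac{(-1)^k}{e}\cdot
\frac{\exp\big(\pi\ii ecc'\epsilon\,\ell(\ell+1)\big)}{\theta_k(q^\epsilon)\,\theta_k(q'^\epsilon)}
\cdot\frac{\big(\zeta^{-jj'}\vartheta(j')^\alpha\big)^\epsilon}{\sqrt e}.
\end{equation}

\smallskip
\emph{Step 3: summation.} Fix the graph formed by $T$. It has $r$ holes and $r+\delta$
particles for some $r$, and counting the vertices of type $w$ gives $\sum\epsilon\ell=n$.
Completing the graph to a pair $(\kappa,\kappa')$ means choosing two bijections
$\bar\kappa,\bar\kappa'$ from the holes, with one extra element if $\delta=1$, to the
particles.

The permutation $\kappa'\kappa^{-1}$ of the vertices of type $x$ runs through each path
from one end to the other. It has as many cycles as $\bar\kappa'\bar\kappa^{-1}$, and it
acts on a set with $\sum k$ more elements. Hence
\[ \varepsilon_\kappa\varepsilon_{\kappa'}
=(-1)^{\sum k}\,\varepsilon_{\bar\kappa}\varepsilon_{\bar\kappa'}, \]
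which cancels the signs $(-1)^k$ in \eqref{weight}. Summing the factors $\phi$ of the
untied edges over $\bar\kappa$ and $\bar\kappa'$ now gives $C(\xi)\,C(\xi')$. Here $\xi$
lists the numbers $\zeta^jq^\ell$ and $\xi'$ lists the numbers $\zeta^{j'}q'^\ell$.

For given sequences of lengths, there are $m!\,n!$ graphs with numbered particles and
numbered holes. Each graph has $(r+\delta)!\,r!$ numberings. So the factor $1/m!\,n!$
turns the sum over graphs into $1/(r+\delta)!\,r!$ times the sum over all lists of
triples $(\ell,j,j')$, one for each particle and each hole.

The function $C$ is alternating in the particles and in the holes. Thus only those lists
contribute for which the pairs $(\ell,j)$ define a symbol $\Lambda\in\Xi$ and the pairs
$(\ell,j')$ define a symbol $\Lambda'\in\Xi$. Summing over the orders of these pairs
cancels $1/(r+\delta)!\,r!$ and turns the factors $\zeta^{-\epsilon jj'}/\sqrt e$ into
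$S_{\Lambda,\Lambda'}$. The factors $\vartheta$ give $\Fr(\Lambda')^\alpha$, and the
exponentials give $\exp(2\pi\ii ecc'\nu(\Lambda))$. What is left, apart from $f$ and $g$, is
\[ e^{\delta/2}\,e^{-2r-\delta}\,
\frac{C(\xi_\Lambda(q))\,C(\xi_{\Lambda'}(q'))}{\prod\theta_k(q^\epsilon)\,\theta_k(q'^\epsilon)}
=e^{-\delta/2}\,d_\Lambda(q)\,d_{\Lambda'}(q'). \qedhere \]
\end{proof}

\section{The spets $G(e,1,n)$}\label{spets}

From now on $\delta=1$, unless stated otherwise. We can now prove the main result.

\begin{thm}\label{main}
For $f,g\in\A^0$ and $\alpha\in\Zz$ we have
\begin{multline*}
\langle f,g\rangle_\alpha=\sum_{\rho,\rho'\in\Uch}
\exp\big(2\pi\ii ecc'\nu(\rho)\big)\,f(\xi_\rho(q))\,\frac{\Deg_\rho(q)}{P(q)}\\
\times\T_{\rho,\rho'}\Fr(\rho')^\alpha\,\frac{\Deg_{\rho'}(q')}{P(q')}\,g(\xi_{\rho'}(q')).
\end{multline*}
\end{thm}

\begin{proof}
We use Theorem \ref{eval}. The sign $(-1)^\alpha$ has no effect because $f$ has degree $0$.
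\emph{Rotate} $\Lambda$ by adding $1$ to each $j$, keeping the order of the lists. This
multiplies $\xi_\Lambda(q)$ by $\zeta$, so it does not change $d_\Lambda$ or
$f(\xi_\Lambda(q))$. It multiplies $S_{\Lambda,\Lambda'}$ by $\zeta^{-\ch(\Lambda')}$.
Therefore only symbols $\Lambda'\in\Uch$ contribute, and for these the summand is invariant
under rotation of $\Lambda$.

Rotation adds $1$ to $\ch(\Lambda)$, so each orbit has $e$ elements, exactly one of which
lies in $\Uch$. The factor $e^{-1/2}\cdot e$ and Lemma \ref{frob} give the formula.
\end{proof}

\subsection{Recovering the unipotent characters}

The matrix $\T$ is unitary, see \cite[Proposition 5.2]{Cu}. It is block diagonal with
respect to the families. In each family $\F$ there is a character $\rho_0$ such that, for
every $\ell$, the $j$ with $(\ell,j)\in\rho_0$ form a cyclic interval: choose any intervals
of the right sizes and rotate. The entries $\T_{\rho,\rho_0}$, $\rho\in\F$, are nonzero
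multiples of products of Vandermonde determinants, so none of them vanishes.

\begin{cor}
The left radical of $\langle\:,\:\rangle_\alpha$ on $\A^0$ is an ideal which does not
depend on $\alpha$ or $c'$. Evaluation at the points $\xi_\rho(q)$ identifies the quotient
with the algebra of functions on $\Uch$. The same holds on the right with $q'$.

Let $G_\alpha$ be the Gram matrix with respect to the primitive idempotents of the two
quotients. Then $G_\alpha$ is the matrix $\T\Fr^\alpha$ multiplied on both sides by the
diagonal matrices in Theorem \ref{main}. In particular, the families are the indecomposable
blocks of $G_0$, and $\Fr=G_0^{-1}G_1$.
\end{cor}

\begin{proof}
For $\rho\in\Uch$ we have $\Ber(\xi_\rho(q))=q^n$. Since $\Ber$ is invertible of degree $1$,
every element of $\A$ agrees on these points with an element of $\A^0$. The numbers $\xi_a$
are pairwise distinct, so the value of \eqref{gen} at $\xi_\rho(q)$ determines $\rho$.
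Hence $\A^0$ separates the points and maps onto the functions on $\Uch$. The degrees are
nonzero and $\T$ is invertible, so everything follows from Theorem \ref{main} and the
remarks above.
\end{proof}

\subsection{The fusion algebras}

For a family $\F$, let $R_\F$ be the $\Zz$-span of the functions
$\rho\mapsto\T_{\rho,\rho'}/\T_{\rho,\rho_0}$ on $\F$, where $\rho'\in\F$. This is the
fusion algebra of \cite{Cu}. We show that all these algebras together form a quotient of
the supercharacter ring, just as a Verlinde algebra is a quotient of a character ring.
In this subsection $q$ is an indeterminate, and
\[ \OO:=\Zz[q,q^{-1},(1-q^h)^{-1}\mid h\ge1] \]
is the Rouquier ring over $\Zz$.

\begin{thm}
Evaluation at the points $\xi_\rho(q)$, $\rho\in\Uch$, maps $\OO\otimes\A^0_\Zz$ onto
$\prod_\F\OO\otimes R_\F$.
\end{thm}

\begin{proof}
Take $M=n$ and put $J_\ell(\rho):=\{\zeta^j\mid(\ell,j)\in\rho\}$ for $|\ell|\le n$. We
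first claim that $R_\F$ is the ring of functions on $\F$ given by integer Laurent
polynomials which are symmetric in each set $J_\ell$.

As in \cite{Cu}, the ratio $\T_{\rho,\rho'}/\T_{\rho,\rho_0}$ is, up to sign, a product of
Laurent Schur polynomials in the $J_\ell(\rho)$. Conversely, reduce the exponents in the
numerators of such a product modulo $e$. This shows that the product is $0$ or, up to sign,
a ratio of the same form, in which $\rho'$ is replaced by a symbol with arbitrary value of
$\ch$. Rotating this symbol multiplies the ratio by the inverse of the product of all
elements of all $J_\ell(\rho)$. That product is the constant $(-1)^{n(e-1)}$. So we may
rotate the symbol into $\Uch$, and the claim follows.

Let $B$ be the image of the evaluation map. The symmetric functions of a subset of the
$e$-th roots of unity and those of its complement generate the same ring over $\Zz$. Hence
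the restriction of $B$ to $\F$ lies in $\OO\otimes R_\F$.

For the other inclusion, note that $B$ contains the coefficients of \eqref{gen}, because
$\Ber=q^n$ on our points. Multiply \eqref{gen} by $\prod_{\ell=-n}^{-1}(1-u^eq^{e\ell})$ and
reverse the resulting polynomial. We find that the monic polynomial
\[ Q(u):=\prod_{a\in\rho^M}(u-\xi_a), \]
viewed as a function of $\rho$, lies in $B[u]$. It divides
$\prod_{|\ell|\le n}(u^e-q^{e\ell})$, whose factors are pairwise comaximal in $\OO[u]$. Thus
\[ B[u]/(Q)=\prod_{|\ell|\le n}B[u]/(Q,u^e-q^{e\ell}), \]
and each factor is a finitely generated projective $B$-module.

The $\ell$-th factor has rank $|J_\ell(\rho)|$ at $\rho$. These ranks determine the family.
Ranks are locally constant on the spectrum of $B$, so $B$ contains the characteristic
function of every family. On a family, the characteristic polynomial of $u$ on the
$\ell$-th factor has coefficients in $B$. Its value at $\rho$ is
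$\prod_{\omega\in J_\ell(\rho)}(u-\omega q^\ell)$. So $B$ contains the elementary symmetric
functions of every $J_\ell$. These generate $R_\F$, since the product of the elements of
$J_\ell$ has finite order.
\end{proof}

\subsection{The groups $G(e,e,n)$}

Take $\delta=0$ and $\alpha=0$, and let $f,g$ be homogeneous of degrees divisible by $e$.
Rotating $\Lambda$ and $\Lambda'$ in Theorem \ref{eval} shows that only symbols with
$\ch=0$ contribute, and that the summand depends only on their rotation orbits. To an
orbit with stabiliser of order $s$, Malle \cite{Ma} attaches $s$ unipotent characters of
$G(e,e,n)$, each of degree
\[ \pm\frac es\,(q^n-1)\,\theta_{n-1}(q)\,d_\Lambda(q). \]
So Theorem \ref{eval} expresses the pairing for $\gl(n|n)$ through the unipotent degrees of
$G(e,e,n)$. The $s$ characters of one orbit share a single point, and the pairing cannot
distinguish them.

\section{Unipotent degrees and a matrix model}

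For $f=g=1$ no continuation is needed, and half of the integrations can be carried out.
Recall from \cite{Ma} that the unipotent degrees are polynomials in $q$, and that
$\Irr(G(e,1,n))$ is a subset of $\Uch$, the principal series. Malle proves that
$\sum_{\rho'}\T_{\rho,\rho'}\Deg_{\rho'}$ is the fake degree $\Feg_\rho$ if $\rho$ lies in
this subset, and that it is $0$ otherwise. Put
\[ \mathcal Z(c,c'):=\sum_{\chi\in\Irr(G(e,1,n))}
\exp\big(2\pi\ii ecc'\nu(\chi)\big)\Deg_\chi(q)\Feg_\chi(q'). \]
This is an entire function of $(c,c')$.

\begin{thm}\label{matrix}
For $0<\RE c,\RE c'<1$ we have, with $V_j=\exp(2\pi v_j)$,
\begin{multline*}
\frac{\mathcal Z(c,c')}{P(q)P(q')}=\frac1{n!}\Big(\frac{\ii q}{q-1}\Big)^n\int_{\Rz^n}
\prod_{j=1}^n\frac{\exp(2\pi ec'v_j)}{(V_j-q)(1+V_j+\dots+V_j^{e-1})}\\
\times\prod_{j<l}\frac{q\,(V_j-V_l)^2}{(qV_j-V_l)(V_j-qV_l)}\;dv .
\end{multline*}
The integral converges absolutely and is holomorphic in $(c,c')$ on this domain.
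\end{thm}

\begin{proof}
The second product is bounded, and the first decays exponentially, locally uniformly in
$(c,c')$. This gives the last assertion, so we may assume $c,c'\notin\mathbb Q$. By Theorem
\ref{main} and Malle's theorem, the left side is $\langle1,1\rangle_0=I_0(0,0)$.

By the proof of Theorem \ref{eval}, each of the $m!$ terms of $\psi_{q'}$ contributes a
distribution which is analytic near the origin. Their values at the origin are equal,
because $\psi_q$ is alternating in $x$. So we may replace $\psi_{q'}$ by
$m!\prod_j\phi(q'X_j'/W_j')$. The Fourier transform of this product with respect to the kernel
$\exp(2\pi\ii e(z,z'))$ is
\[ e^{-n-1}\,\delta_0(x_{n+1})\prod_{j=1}^n\delta_0(x_j-w_j)\,\hat\phi(x_j), \]
where $\delta_0$ is the Dirac distribution and $\hat\phi$ satisfies
\[ (V^e-1)\,\hat\phi(v)=\ii\exp(2\pi ec'v). \]
The last identity is the contour shift from the proof of Lemma \ref{residue}.

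Away from $0$, the distribution $\hat\phi$ decays exponentially, and $\psi_q$ has bounded
derivatives. Hence $I_0(0,0)$ is obtained by applying this Fourier transform to $\psi_q$.
For $x=(v,0)$ and $w=v$, formula \eqref{cauchy} gives
\[ \psi_q=\frac1{(q-1)^n}\prod_{j=1}^n\frac{q\,(V_j-1)}{V_j-q}
\prod_{j<l}\frac{q\,(V_j-V_l)^2}{(qV_j-V_l)(V_j-qV_l)}. \]
The factors $V_j-1$ remove the singularities of $\hat\phi$ at $0$, and the formula follows.
\end{proof}

The polynomial $(V-q)(1+V+\dots+V^{e-1})$ in the denominator is the cyclotomic relation of
the spetsial Hecke algebra of $G(e,1,n)$. It was not put into the definition of the pairing.
Integrals of this shape are used in physics for the sphere partition function of the
$U(n+1)_e\times U(n)_{-e}$ Chern--Simons matter theory, with $c$ and $c'$ playing the role
of two masses; see \cite{AHS,No}.

Since the integral has no poles, the zeros of $P(q)P(q')$ must be cancelled by the sum over
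all families.

\begin{cor}
Let $0<a<d$ be coprime integers, and let $s$ be the number of degrees $e,2e,\dots,ne$ of
$G(e,1,n)$ which are divisible by $d$. Then $\mathcal Z$ vanishes to order at least $s$
along each of the lines $c=a/d$ and $c'=a/d$.
\end{cor}

\begin{proof}
The function $P(q)$ has a zero of order $s$ at $c=a/d$. Theorem \ref{matrix} gives the claim
on an open part of each line, and $\mathcal Z$ is entire.
\end{proof}

\begin{exm}
For $e=2$ and $n=1$ the two characters have degrees $1$ and $q$, and
$\mathcal Z=\exp(4\pi\ii cc')+qq'$. This vanishes for $c'=\frac12$. The two terms are the
contributions of the poles $V=q$ and $V=-1$ in Theorem \ref{matrix}.
\end{exm}

\end{document}
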